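\documentclass[12pt]{amsart}
\usepackage{amscd,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dbar}{\overline{\partial}}
\newcommand{\dz}{\partial_z}
\newcommand{\dzb}{\overline{\partial}_z}
\newcommand{\dk}{\partial_k}
\newcommand{\dkb}{\overline{\partial}_k}
\newcommand{\ol}{\overline}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\T}{\mathbf{t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}

\begin{document}

\title[The Novikov-Veselov equation for measurable conductivities]{The Novikov-Veselov Equation for Measurable Conductivities: Global Solutions and Universal Smoothing}
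\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero-energy Novikov-Veselov equation preserves potentials of conductivity type, $q=\gamma^{-1/2}\Delta\gamma^{1/2}$. Global solutions are known when $\nabla\log\gamma\in L^2$, which is the scaling-critical regularity. Here the Cauchy problem is solved a full derivative below that level, for every measurable initial conductivity that is bounded above and below and equals one outside a disc. The initial potential need not be a distribution. The inverse scattering method is shown to give a global solution that is infinitely smooth at all nonzero times. This solution is the limit of the classical solutions, depends continuously on the Dirichlet-to-Neumann map of the data, and attains the initial conductivity in the sense of homogenization. The smoothing estimates depend only on the radius of the disc, and not on the contrast or the regularity of the data.
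\end{abstract}

\maketitle

\section{Introduction}

\noindent
At zero energy, the Novikov-Veselov (NV) equation for a real-valued function $q_\tau(z)$ of $z=x+iy$ and time $\tau$ reads
\begin{equation}\label{NV}
\left\{
\begin{aligned}
\partial_\tau q_\tau&=-\dz^3q_\tau-\dzb^3q_\tau+\tfrac34\,\dz(q_\tau v_\tau)+\tfrac34\,\dzb(q_\tau\ol v_\tau),\\
v_\tau&=\dz\dzb^{-1}q_\tau .
\end{aligned}
\right.
\end{equation}
In this paper $\dzb^{-1}q$ means a bounded function whose $\dzb$ derivative is $q$. It is unique up to a constant, so $v_\tau$ is unambiguous. It is the usual Beurling transform of $q_\tau$ when $q_\tau\in L^p$ with $1<p<2$. The equation was found by Veselov and Novikov \cite{VN} as a two-dimensional relative of the Korteweg-de Vries equation.

Smooth decaying solutions of (\ref{NV}) can blow up in finite time \cite{TT}, so a global theory needs a structural assumption. The classical one is that the initial potential is of conductivity type: $q_0=\gamma_0^{-1/2}\Delta\gamma_0^{1/2}$ with $\gamma_0>0$. In this class Lassas, Mueller, Siltanen and Stahel \cite{LMSS} studied the inverse scattering scheme of Boiti, Leon, Manna and Pempinelli \cite{BLMP} as an evolution of the conductivity itself:
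\begin{equation}\label{diagram}
\begin{CD}
\T_0(k) @>{\ \exp(-i\tau(k^3+\ol k^3))\,\cdot\ }>> \T_\tau(k)\\
@A{\TT}AA @VV{\QQ}V\\
\gamma_0(z) @>>{\text{equation (\ref{NV}) for }q_\tau=\gamma_\tau^{-1/2}\Delta\gamma_\tau^{1/2}}> \gamma_\tau(z).
\end{CD}
\end{equation}
The direct and inverse nonlinear Fourier transforms $\TT$ and $\QQ$ are described in Section \ref{sec:ISM}. By the work of Astala and P\"aiv\"arinta \cite{AP} on Calder\'on's problem, the left arrow needs no smoothness. It is defined on the following class, which contains the piecewise constant conductivities of impedance imaging.

\begin{defin}
For $\rho>0$, let $\GG_\rho$ be the set of measurable functions $\gamma:\R^2\to(0,\infty)$ such that $\gamma,1/\gamma\in L^\infty$ and $\gamma(z)=1$ for $|z|>\rho$. We write $\GG=\GG_1$.
\end{defin}

Does the rest of (\ref{diagram}) survive in this class? There are obstacles on both sides of the diagram. For a conductivity with a jump, $q_0$ is an undefined product of distributions. On the transform side, $\QQ$ is defined by a $\dbar$ equation with coefficient $\T_\tau(k)/\ol k$. The existing theory needs this coefficient to be square integrable, and for $\gamma_0\in\GG_\rho$ we only know that it is bounded. The earlier results are as follows.

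\begin{itemize}
\item {\bf Nachman 1996} \cite{N}: potentials of conductivity type in $L^p$, $1<p<2$, have no exceptional points. With some decay, the conductivity is recovered from $\T_0$ by a $\dbar$ equation.
\item {\bf Lassas, Mueller, Siltanen and Stahel 2011} \cite{LMSS}: for smooth $\gamma_0\in\GG_\rho$, the scheme preserves conductivity type and $\TT\QQ\T_\tau=\T_\tau$, provided that the evolving potential is real.
\item {\bf Perry 2014} \cite{P} and {\bf Music and Perry 2018} \cite{MP}: for sufficiently smooth and decaying data the evolving potential is real and solves (\ref{NV}).
\item {\bf Nachman, Perry and Tataru 2025} \cite{NPT}, building on \cite{NRT}: (\ref{NV}) is globally well-posed when $\nabla\log\gamma_0\in L^2$. This is the scaling-critical level, corresponding to $q_0\in\dot H^{-1}+L^1$. It excludes every conductivity with a jump along a curve.
\end{itemize}

\noindent
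The local theory for general data \cite{Ang,AG,CCR} concerns Sobolev spaces above the scaling exponent $-1$.

This paper removes the regularity assumption altogether. Let $\gamma_0\in\GG_\rho$. We prove that (\ref{diagram}) is well-defined for all $\tau\ne0$ and yields a positive $C^\infty$ conductivity whose potential solves (\ref{NV}) classically. The solution depends continuously on the Dirichlet-to-Neumann map of $\gamma_0$. In particular, it is the limit of the classical solutions obtained by smoothing $\gamma_0$. It has no exceptional points, and its scattering transform is $\T_\tau$.

These results rest on estimates in which the size of the data does not appear. For example,
\begin{equation}\label{universal}
|\nabla\log\gamma_\tau(z)|\le C\,\frac{\rho^2}{|\tau|},\qquad z\in\R^2,\quad 0<|\tau|\le\rho^3,
\end{equation}
with an absolute constant $C$. The linearized equation obeys such a bound with $\|\log\gamma_0\|_{L^1}$ in place of $\rho^2$. Thus the nonlinearity saturates the effect of high contrast. Derivatives of all orders satisfy local bounds of the same universal kind. To our knowledge these bounds are new even for smooth data.

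The initial value is attained in the following sense. Call $u$ {\em $\gamma$-harmonic} if $\nabla\cdot\gamma\nabla u=0$.

\begin{defin}\label{def:hom}
We say that $\gamma_\tau\to\gamma_0$ in the sense of homogenization if the following hold for every disc $D$.
\begin{itemize}
\item[(a)] For each $h\in C(\partial D)$, the $\gamma_\tau$-harmonic extension of $h$ converges uniformly in $D$ to the $\gamma_0$-harmonic extension.
\item[(b)] Each $\gamma_0$-harmonic function $u$ in $D$ is a locally uniform limit of $\gamma_\tau$-harmonic functions $u_\tau$ with $\gamma_\tau\nabla u_\tau\to\gamma_0\nabla u$ as distributions.
\end{itemize}
\end{defin}

\noindent
For uniformly elliptic families this is the usual $G$- or $H$-convergence \cite{Tar}. A family has at most one limit in $\GG_\rho$, because (a) fixes the Dirichlet-to-Neumann map on a large circle, and this map determines $\gamma_0$ by \cite{AP}. The complete statement of our results is Corollary \ref{main}.

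The main idea is to follow the group velocity. At the point $z$ and time $\tau$, the frequency $k$ sees the initial data near $\zeta=z+3k^2\tau$. For large $k$ this point lies outside the support of $\gamma_0-1$. There the exponentially growing solutions of time zero are built from holomorphic functions, which the Schwarz lemma and the area theorem control independently of $\gamma_0$. Evaluated at $\zeta$, these functions solve the $\dbar$ equation of time $\tau$ up to a small error. We use them to trade the non-decaying coefficient for integrable ones.

Section \ref{sec:ISM} sets up the two transforms. Sections \ref{sec:dbar} and \ref{sec:smooth} contain the universal estimates, and Section \ref{sec:limit} constructs the solution. Section \ref{sec:scat} identifies its scattering data, Section \ref{sec:initial} treats the limit $\tau\to0$, and Section \ref{sec:concl} collects the results. We write $\la z\ra=1+|z|$, and $dk$ denotes area measure except in contour integrals. Constants denoted by $C$ never depend on $\gamma_0$ unless this is stated.

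\section{The inverse scattering method for measurable data}\label{sec:ISM}

\subsection{The direct map $\TT$}

A {\em stream function} of a $\gamma$-harmonic function $u$ is a function $u^*$ with $u^*_y=\gamma u_x$ and $u^*_x=-\gamma u_y$. For real $u$, the map $u+iu^*$ is quasiregular. We use the following results from \cite[Sections 4--7]{AP}; see also \cite[Chapter 18]{AIM}.

\begin{theorem}[Astala and P\"aiv\"arinta]\label{AP}
Let $\gamma_0\in\GG$. For $k\in\C$ and $|\lambda|=1$ there is a unique $f_\lambda(\cdot,k)\in W^{1,2}_{\rm loc}$ with
$$
\dzb f_\lambda=\lambda\,\frac{1-\gamma_0}{1+\gamma_0}\,\ol{\dz f_\lambda},\qquad e^{-ikz}f_\lambda=1+O(1/z)\quad\text{as }z\to\infty .
$$
These solutions have the following properties.
\begin{itemize}
\item[(a)] $f_\lambda=e^{ikz}(A+\lambda B)$, where $|B|<|A|$, $A(z,0)=1$ and $B(z,0)=0$. The functions $A,B$ and their $k$-derivatives of all orders are continuous in $(z,k)$, and are holomorphic in $z$ for $|z|>1$.
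\item[(b)] For $k\ne0$ we have $f_\lambda=e^{ik\varphi_\lambda}$, where $\varphi_\lambda(\cdot,k)$ is a quasiconformal homeomorphism equal to $z+O(1/z)$ at infinity. Moreover, $\eps(k):=\sup_{z,\lambda}|\varphi_\lambda(z,k)-z|$ tends to $0$ as $k\to\infty$.
\item[(c)] Put $u^0_\pm=e^{ikz}A\pm\ol{e^{ikz}B}$. Then $u^0_+$ is the unique $\gamma_0$-harmonic function with $e^{-ikz}u^0_+\to1$ as $z\to\infty$, and $-iu^0_-$ is a stream function for it. There is a function $T(k)$, independent of $z$, such that
\begin{equation}\label{keq}
\dkb u^0_\pm=\pm T\,\ol{u^0_\pm}.
\end{equation}
\end{itemize}
\end{theorem}

The scattering transform is $\T_0=\TT\gamma_0:=4\pi\ol k\,T$. For smooth $\gamma_0$ it is the transform used in \cite{N,LMSS}; see \cite{LPS}. Replacing $\gamma_0$ by $1/\gamma_0$ changes the signs of $B$ and $T$.

Let $r=B/A$, and let $\ell$ be the continuous logarithm of $A$ on $\C^2$ with $\ell(z,0)=0$.

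\begin{lemma}\label{exterior}
For $|\zeta|>1$ the functions $A,B,r,\ell$ of $(\zeta,k)$ satisfy
\begin{gather}
\dkb A=TB,\qquad(\dk+i\zeta)B=\ol TA,\label{AB}\\
|T|\le1,\qquad|r|\le\frac1{|\zeta|},\qquad|\ell|\le\frac{|k|}{(|\zeta|^2-1)^{1/2}}.\label{ext}
\end{gather}
In addition,
\begin{equation}\label{little}
|\ell|\le\frac{\eps(k)|k|}{|\zeta|},\qquad\lim_{L\to\infty}\frac1{L^2}\int_{|k|<L}|T|^2dk=0 .
\end{equation}
Finally, $u^0_+=e^{\delta_0}$ for a continuous function $\delta_0$ on $\C^2$ with $\delta_0(z,0)=0$ and
\begin{equation}\label{delta0}
|\delta_0(z,k)-ikz|\le\eps(k)|k|.
\end{equation}
\end{lemma}

\begin{proof}
The sum and difference of the two equations (\ref{keq}) give (\ref{AB}). The function $r$ is holomorphic for $|\zeta|>1$, is bounded by one and vanishes at infinity. So $|r|\le1/|\zeta|$ by the Schwarz lemma. Letting $\zeta\to\infty$ in (\ref{AB}) gives $\ol T=i\lim\zeta r$, whence $|T|\le1$.

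Since $A\to1$ as $z\to\infty$ locally uniformly in $k$, we have $\ell(\infty,k)=0$. Therefore
\begin{equation}\label{logs}
\ell+\log(1+\lambda r)=ik(\varphi_\lambda-z),
\end{equation}
both sides being logarithms of $A+\lambda B$ that vanish at $z=\infty$. Averaging over $\lambda$ shows that $\ell$ is the mean of the right-hand side. The area theorem for the univalent function $\varphi_\lambda$ gives $|\varphi_\lambda(\zeta)-\zeta|\le(|\zeta|^2-1)^{-1/2}$, and the Schwarz lemma gives $|\varphi_\lambda(\zeta)-\zeta|\le\eps(k)/|\zeta|$. This proves both bounds on $\ell$.

Put $b(k)=\lim\zeta\ell$, so that $|b|\le\eps(k)|k|$. From $\dkb\ell=Tr$ we get $\dkb b=-i|T|^2$, and Stokes' theorem proves the limit in (\ref{little}).

For the last claim, let $\delta_0=ikz+\ell+\log(1+e^{-i(kz+\ol k\ol z)}\ol B/A)$. At each point this is $ikz$ plus the left side of (\ref{logs}) for some unimodular $\lambda$.
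\end{proof}

For $\gamma\in\GG_\rho$, let $\Lambda_\gamma$ be the Dirichlet-to-Neumann map on the circle $|z|=2\rho$. Weak convergence of such maps means convergence of $\la\Lambda_\gamma h_1,h_2\ra$ for all smooth $h_1,h_2$. It holds in particular when the conductivities converge almost everywhere with uniform upper and lower bounds.

\begin{lemma}\label{Tcont}
If $\gamma_0^{(n)},\gamma_0\in\GG$ and $\Lambda_{\gamma_0^{(n)}}\to\Lambda_{\gamma_0}$ weakly, then $T^{(n)}\to T$ pointwise.
\end{lemma}

\begin{proof}
All these functions vanish at $k=0$, so fix $k\ne0$. By (\ref{ext}), any subsequence of $(A^{(n)},B^{(n)})$ has a further subsequence converging locally uniformly in $1<|z|\le\infty$, say to $(A',B')$. Put $u'=e^{ikz}A'+\ol{e^{ikz}B'}$.

The maps $\Lambda_{\gamma_0^{(n)}}:H^{1/2}\to H^{-1/2}$ are uniformly bounded, as one sees by testing the energy with extensions supported in $1<|z|\le2$. Hence the normal derivative of $u'$ on $|z|=2$ equals $\Lambda_{\gamma_0}u'$. So $u'$ extends from $|z|\ge2$ to a $\gamma_0$-harmonic function in the plane, and $u'=u^0_+$ there by Theorem \ref{AP}(c).

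It follows that $e^{ikz}(B'-B)$ is both holomorphic and antiholomorphic. It is thus a constant, and the constant is zero because it is $o(|e^{ikz}|)$. Now use $\ol T=i\lim zB$.
\end{proof}

\subsection{The inverse map $\QQ$}

Set
$$
\theta=kz+k^3\tau,\qquad E=e^{-i(\theta+\ol\theta)},\qquad\LL m=\dkb m-TE\,\ol m .
$$
For fixed $(z,\tau)$ we look for continuous solutions of
\begin{equation}\label{dbar}
\dkb\mu_\pm=\pm TE\,\ol{\mu_\pm},\qquad\lim_{k\to\infty}\mu_\pm(z,\tau,k)=1 .
\end{equation}
The coefficient is $TE=(4\pi\ol k)^{-1}\T_\tau(k)e^{-i(kz+\ol k\ol z)}$, with $\T_\tau$ as in (\ref{diagram}). When (\ref{dbar}) is uniquely solvable we define
\begin{equation}\label{defQ}
\gamma_\tau=\QQ\T_\tau:=\mu_+(\cdot,\tau,0)^2,\qquad
u^\tau_\pm(z,k)=\frac{e^{i\theta}\mu_\pm(z,\tau,k)}{\mu_\pm(z,\tau,0)}.
\end{equation}
Note that $\mu_-$ is the function $\mu_+$ belonging to $1/\gamma_0$. It is therefore enough to prove estimates for $\mu_+$.

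The scheme respects scaling. The datum $\gamma_0(\rho\,\cdot)$ has coefficient $\rho^{-1}T(k/\rho)$, and it evolves into $\gamma_{\rho^3\tau}(\rho\,\cdot)$. This defines the scheme on every $\GG_\rho$, and it lets us assume $\gamma_0\in\GG$ and $|\tau|\le1$ in all proofs.

The next lemma summarizes the theory for smooth data. It is essentially contained in \cite{LMSS,P,MP}. Appendix \ref{app:smooth} gives a proof in our notation.

\begin{lemma}\label{smoothdata}
Let $\gamma_0\in\GG\cap C^\infty$. Then $T$ is a Schwartz function, and (\ref{dbar}) is uniquely solvable for all $(z,\tau)$. The solutions are smooth and have expansions $\mu_\pm\sim1+\sum_{j\ge1}a_j^\pm k^{-j}$, which may be differentiated in $(z,\tau)$. Furthermore:
\begin{itemize}
\item[(a)] $\gamma_\tau>0$ and $\mu_\pm(\cdot,\tau,0)=\gamma_\tau^{\pm1/2}$. At $\tau=0$, formula (\ref{defQ}) returns $\gamma_0$.
\item[(b)] $u_+^\tau$ is $\gamma_\tau$-harmonic, with stream function $-iu_-^\tau$.
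\item[(c)] $\dz\log\gamma_\tau=i(a_1^+-a_1^-)$ and $q_\tau=4i\dzb a_1^+$. The function $a_1^+$ is bounded in $z$, and $q_\tau$ solves (\ref{NV}) with $v_\tau=4i\dz a_1^+$.
\end{itemize}
\end{lemma}

\section{Universal bounds for solutions of the $\dbar$ equations}\label{sec:dbar}

\noindent
Let $\CC=\dkb^{-1}$ and $\BB=\dk\CC$ be the Cauchy and Beurling transforms in the variable $k$. Put $X=L^{3/2}\cap L^3$. Then $\CC$ maps $X$ boundedly into the continuous functions vanishing at infinity. Fix an absolute constant $M\ge4$ that bounds the norm of $\BB$ on $L^p$ for $3/2\le p\le3$. We begin with a form of the similarity principle \cite{Vek}.

\begin{lemma}\label{similarity}
Let $n\in W^{1,3}_{\rm loc}(\C)$ be bounded, and suppose that
$$
|\dkb n|\le|\nu||\dk n|+F|n|+G,\qquad|\nu|\le\frac1{2M},\quad0\le F,G\in X .
$$
Then $n=e^{\CC\omega}(c+\CC\omega')$, where $c$ is a constant and, for $3/2\le p\le3$,
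$$
|\omega|\le|\nu||\BB\omega|+F,\qquad\|\omega\|_p\le2\|F\|_p,\qquad\|\omega'\|_p\le2\|e^{-\CC\omega}G\|_p .
$$
In particular, $n\to c$ at infinity.
\end{lemma}

\begin{proof}
Write $\dkb n=\nu_1\dk n+F_1n+G_1$ with $|\nu_1|\le|\nu|$, $|F_1|\le F$ and $|G_1|\le G$. Solve $\omega=\nu_1\BB\omega+F_1$ and $\omega'=\nu_1\BB\omega'+e^{-\CC\omega}G_1$ by Neumann series. The function $ne^{-\CC\omega}-\CC\omega'$ is annihilated by $\dkb-\nu_1\dk$. It is bounded and quasiregular, so it is constant.
\end{proof}

Now let $\gamma_0\in\GG$ and $0<|\tau|\le1$. Fix a square root of $3\tau$, and define
$$
\kappa=\sqrt{3\tau}\,k,\qquad\zeta=\dk\theta=z+3k^2\tau=z+\kappa^2 .
$$
In the rest of this section and in the next, $A,B,r,\ell$ and their $\zeta$-derivatives are evaluated at $(\zeta(k),k)$. Choose a smooth function $\chi$ with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put
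$$
\chi_1=\chi\Big(\frac{|\zeta|}M\Big),\qquad\chi_2=\chi\Big(\frac{|\zeta|}{2M}\Big),\qquad
\ell_*=\chi_1\ell,\qquad\nu=\chi_2E\,\frac{\ol B}A .
$$
By (\ref{ext}),
\begin{equation}\label{nuell}
|\nu|\le\min\Big(\frac1{2M},\frac C{\la\zeta\ra}\Big),\qquad|\ell_*|\le\frac{C|k|}{\la\zeta\ra}.
\end{equation}
So the formula
\begin{equation}\label{change}
m=e^{\ell_*}(n+\nu\ol n)
\end{equation}
is an invertible real-linear change of unknown, and it tends to the identity as $k\to\infty$. It removes the non-decaying coefficient from $\LL$.

\begin{lemma}\label{normalform}
If $m$ and $n$ are related by (\ref{change}), then
$$
|\dkb n|\le|\nu||\dk n|+F|n|+|e^{-\ell_*}\LL m|,\qquad
F=C\Big(\frac{\la\kappa\ra^2}{\la\zeta\ra^3}+\frac{|\kappa|}{\la\zeta\ra^2}\Big).
$$
\end{lemma}

\begin{proof}
The function $\zeta(k)$ is holomorphic with derivative $6k\tau$, and $\dkb E=-i\ol\zeta E$. Write $B'=\partial_\zeta B$. Then (\ref{AB}) gives, for the composed functions,
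$$
\dkb A=TB,\qquad\dkb(E\ol B)=E\big(T\ol A+\ol{6k\tau B'}\big).
$$
Since $\chi_1=1$ on the support of $\chi_2$, we have $m=e^{\ell_*}n+\chi_2E\ol B\ol n$. Differentiating, we find
$$
e^{-\ell_*}\LL m=\dkb n+\nu\,\ol{\dk n}+\alpha n+\beta\ol n,
$$
where
\begin{align*}
\alpha&=\ell\,\dkb\chi_1+(\chi_1-\chi_2)Tr,\\
\beta&=Ee^{-\ell_*}\Big(\ol B\,\dkb\chi_2+\chi_2\,\ol{6k\tau B'}-(1-\chi_2)Te^{\ol{\ell_*}}\Big).
\end{align*}
All terms except the one containing $B'$ are supported in $|\zeta|\le4M$. We have $|\dkb\chi_j|\le C|\tau||k|$. By (\ref{ext}), their contribution is therefore at most $C(1+|\tau||k|+|\tau||k|^2)\le C\la\kappa\ra^2$. For the remaining term, Cauchy's estimates and (\ref{ext}) give
$$
|B'/A|\le|\partial_\zeta r|+|r||\partial_\zeta\ell|\le C\big(|\zeta|^{-2}+|k||\zeta|^{-3}\big),\qquad|\zeta|\ge4 .
$$
Finally, $|\tau||k|\le|\kappa|$ and $|\tau||k|^2\le|\kappa|^2$.
\end{proof}

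\begin{theorem}\label{bounds}
Let $\gamma_0\in\GG$ and $0<|\tau|\le1$. Then (\ref{dbar}) has at most one solution for each sign. A solution $\mu$ has no zeros, and its logarithm vanishing at $k=\infty$ satisfies
\begin{align}
|\log\mu|&\le C|\tau|^{-1/2}\la z\ra&&\text{for all }k,\label{b1}\\
|\log\mu|&\le C|\tau|^{-1/2}\la z\ra^{-1/3}&&\text{if }48|\tau||k|^2\le\la z\ra.\label{b2}
\end{align}
If $\gamma_0$ is smooth, then $|a_1^\pm|\le C/|\tau|$. The constants are absolute.
\end{theorem}

\begin{proof}
In this proof, $L^p$ norms are taken with respect to $d\kappa=3|\tau|\,dk$. Put $R=\la z\ra^{1/2}\ge1$ and split the plane into three parts.
\begin{itemize}
\item For $|\kappa|\le R/2$ we have $\la\zeta\ra\ge\frac34R^2$, so $|\nu|\le CR^{-2}$ and $F\le CR^{-3}$.
\item For $|\kappa|\ge2R$ we have $\la\zeta\ra\ge\frac34|\kappa|^2$, so $|\nu|\le C|\kappa|^{-2}$ and $F\le C|\kappa|^{-3}$.
\item In the remaining annulus, $\la\zeta\ra\le CR^2$ and hence $F\le CR^2\la\zeta\ra^{-5/2}$. There the map $\kappa\mapsto\zeta$ is two-to-one, with Jacobian at least $R^2$.
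\end{itemize}
Integrating over each part gives
\begin{equation}\label{Fnorms}
\|F\|_p\le CR^{2-2/p}\quad(1\le p\le3),\qquad\|\nu\|_3\le CR^{-2/3}.
\end{equation}

A continuous solution of $\LL m=0$ belongs to $W^{1,3}_{\rm loc}$. If it tends to zero at infinity, then Lemmas \ref{similarity} and \ref{normalform} give $n=0$. This proves uniqueness. For $m=\mu_+$ the same lemmas give $n=e^g$ with $g=\CC\omega$, and
\begin{equation}\label{logmu}
\log\mu_+=\ell_*+g+\log(1+\nu\ol n/n).
\end{equation}
The last term is at most $2|\nu|$ in modulus. By (\ref{Fnorms}),
\begin{equation}\label{omega}
\|\omega\|_p\le CR^{2-2/p}\quad(\tfrac32\le p\le3),\qquad
\|\omega\|_1\le\|F\|_1+\|\nu\|_3\|\BB\omega\|_{3/2}\le C .
\end{equation}

In the variable $\kappa$ we have
\begin{equation}\label{gint}
|g|\le C|\tau|^{-1/2}\int\frac{|\omega(\kappa')|}{|\kappa-\kappa'|}\,d\kappa' .
\end{equation}
The integral is at most $C\|\omega\|_X\le CR^{4/3}$. Also $|\ell_*|\le C|\tau|^{-1/2}R$ by (\ref{nuell}). This proves (\ref{b1}).

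Under the condition in (\ref{b2}) we have $|\kappa|\le R/4$. The part $|\kappa'|>R/2$ of the integral in (\ref{gint}) is then at most $CR^{-1}\|\omega\|_1$. On the part $|\kappa'|\le R/2$ we have $|\omega|\le CR^{-2}|\BB\omega|+CR^{-3}$. H\"older's inequality with $p=12/5$ bounds this part by
$$
CR^{-2}R^{7/6}R^{1/6}+CR^{-2}\le CR^{-2/3}.
$$
The other two terms of (\ref{logmu}) are at most $C|\tau|^{-1/2}R^{-1}$. This proves (\ref{b2}).

For smooth data, $a_1^+$ is the limit of $(2\pi i)^{-1}\oint\log\mu_+\,dk$ over large circles. As $k\to\infty$ we have $\ell_*=o(1/|k|)$ by (\ref{little}), and $\nu=O(|k|^{-2})$. So only $g$ contributes, and $a_1^+=\pi^{-1}\int\omega\,dk$. By (\ref{omega}) this is at most $C/|\tau|$ in modulus.
\end{proof}

\section{Smoothness at nonzero times}\label{sec:smooth}

\noindent
Differentiating $E$ in $z$ or $\tau$ produces powers of $k$. To absorb them, we refine (\ref{change}) to approximate solutions of arbitrarily high order. Fix a compact set $K\subset\C\times\{0<|\tau|\le1\}$, and let $D^I$ denote derivatives in $(x,y,\tau)$. In this section $(z,\tau)\in K$, and constants may depend on $K$ and on the integers introduced below.

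\begin{lemma}\label{parametrix}
Let $\gamma_0\in\GG$ and $N_0,d_0\ge1$. There are smooth functions $P_j[c](z,\tau,k)$, $0\le j\le N_0$, real-linear in $c\in\C$, such that for $|c|\le1$ and $|I|\le d_0$
\begin{equation}\label{Pest}
|D^IP_j[c]|\le C\la k\ra^{3|I|-j},\qquad|D^I(\LL P_j[c])|\le C\la k\ra^{-N_0-3}.
\end{equation}
Moreover, $|k^jP_j[c]-c|\le C\la k\ra^{-1}$, and $P_0[1]=1+o(1/|k|)$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Choose $L_0\ge1$ so that $|\zeta|\ge\max(4,|\tau||k|^2)$ for $|k|\ge L_0$. In this region (\ref{ext}) and Cauchy's estimates give
\begin{equation}\label{cauchy}
|\partial_\zeta^s(A-1)|+|\partial_\zeta^sB|\le C_s|k|^{-1-2s},\qquad s\ge0 .
\end{equation}
The same bounds hold after applying $D^I$, since $\dz$ acts on these functions as $\partial_\zeta$, and $\partial_\tau$ acts as $3k^2\partial_\zeta$.

For a given $j$, define Laurent polynomials in $k$ by
$$
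p_{-1}=0,\qquad p_0=k^{-j},\qquad i(s+1)p_{s+1}=\dk p_s+6k\tau p_{s-1}.
$$
They are polynomials in $\tau$, and $p_s$ has degree at most $s/2-j$ in $k$. For a large integer $J$ put
$$
\mathsf A=\sum_{s=0}^Jp_s\,\partial_\zeta^sA,\qquad\mathsf B=\sum_{s=0}^Jp_s\,\partial_\zeta^sB .
$$
Differentiate (\ref{AB}) $s$ times in $\zeta$ and substitute $\zeta=\zeta(k)$. This gives $\dkb\mathsf A=T\mathsf B$ and
$$
(\dk+i\zeta)\big[\partial_\zeta^sB\big]=\ol T\partial_\zeta^sA-is\,\partial_\zeta^{s-1}B+6k\tau\,\partial_\zeta^{s+1}B .
$$
By the recursion, all terms cancel in the sum except those of the two highest orders:
$$
S:=(\dk+i\zeta)\mathsf B-\ol T\mathsf A=(\dk p_J+6k\tau p_{J-1})\partial_\zeta^JB+6k\tau p_J\,\partial_\zeta^{J+1}B .
$$
By (\ref{cauchy}), $|D^IS|\le C|k|^{-3J/2}$.

Let $\eta(k)$ be a smooth function equal to $0$ for $|k|\le L_0$ and to $1$ for $|k|\ge2L_0$. Set
$$
P_j[c]=\eta\,\big(c\mathsf A+E\,\ol{c\mathsf B}\big).
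$$
For $|k|\ge2L_0$ we have $\LL P_j[c]=E\,\ol{cS}$. Since $|D^IE|\le C\la k\ra^{3|I|}$, the estimates (\ref{Pest}) hold when $J$ is large enough. The bound on $k^jP_j[c]-c$ follows from (\ref{cauchy}).

For $j=0$, the terms with $s\ge1$ are $O(|k|^{-5/2})$. Also $B=O(|k|^{-2})$, and $A=1+o(1/|k|)$ by (\ref{little}). This gives the last claim.
\end{proof}

\begin{lemma}\label{expansion}
Let $1\le N\le N_0$. Suppose that $m=\sum_{j=1}^NP_j[c_j]+w$ is a $C^1$ function of $k$, that $w=o(|k|^{-N})$, and that $|\LL m|\le G\la k\ra^{-N-2}$ for a number $G$. Then
$$
|c_j|\le CG\quad(1\le j\le N),\qquad|w|\le CG\la k\ra^{-N}.
$$
\end{lemma}

\begin{proof}
On $K$ we have $|\ell_*|+\|F\|_X\le C$ and $|\nu|\le C\la k\ra^{-2}$. Assume that $c_1,\dots,c_{j-1}$ have been bounded by $CG$, and put $m_j=m-\sum_{s<j}P_s[c_s]$. Then $|\LL m_j|\le CG\la k\ra^{-N-2}$ and $k^jm_j\to c_j$.

Let $n$ correspond to $m_j$ under (\ref{change}). Since $n\to0$, Lemmas \ref{similarity} and \ref{normalform} give $|n|\le CG$. The function $n'=\eta k^jn$ is bounded, tends to $c_j$, and satisfies
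$$
|\dkb n'|\le|\nu||\dk n'|+\big(F+C\la k\ra^{-3}\big)|n'|+CG\la k\ra^{-2}.
$$
Here the bound on $n$ has been used on the support of $\nabla\eta$. Lemma \ref{similarity} now gives $n'=e^{\CC\omega}(c_j+\CC\omega')$ with $|\CC\omega|\le C$ and $|\CC\omega'|\le CG$.

Since $n'(0)=0$, we get $|c_j|\le CG$, and then $|m_j|\le CG\la k\ra^{-j}$. At the last step, $w=m_N-P_N[c_N]$.
\end{proof}

\begin{theorem}\label{smoothing}
Let $d_0\ge1$ and $L>0$. There is $C=C(K,d_0,L)$ such that, for all $\gamma_0\in\GG\cap C^\infty$ and $|I|\le d_0$,
$$
\sup_{|k|\le L}|D^I\mu_\pm|+|D^Ia_1^\pm|+\sup_k\la k\ra|\mu_\pm-1|\le C\qquad\text{on }K .
$$
\end{theorem}

\begin{proof}
Put $N_{d+1}=N_d-6d-5$, and choose $N_0$ so that $N_{d_0}\ge1$.

We first obtain an expansion, allowing constants to depend on $\gamma_0$. Let $f$ be $\mu_+$ or one of the $P_j[c]$. Since $T$ is a Schwartz function, $\dkb f=TE\ol f+\LL f$ is $O(|k|^{-N_0-3})$, together with its derivatives $D^I$. The limit $f(\infty)$ does not depend on $(z,\tau)$, and $f=f(\infty)+\CC\dkb f$. Expanding the Cauchy kernel shows that $f$ is a polynomial in $1/k$ up to an error $o(|k|^{-N_0})$, and that this expansion can be differentiated $d_0$ times.

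Since $P_j[c]=ck^{-j}+o(|k|^{-j})$, a triangular system determines $C^{d_0}$ functions $c_j(z,\tau)$ such that
$$
w_N:=\mu_+-P_0[1]-\sum_{j=1}^NP_j[c_j]
$$
satisfies $D^Iw_N=o(|k|^{-N})$ for $N\le N_0$ and $|I|\le d_0$. The last claim of Lemma \ref{parametrix} shows that $c_1=a_1^+$.

We now prove by induction on $d\le d_0$, with constants independent of $\gamma_0$, that
\begin{equation}\label{Hd}
|D^Ic_j|\le C\quad(j\le N_d),\qquad|D^Iw_{N_d}|\le C\la k\ra^{3d-N_d},\qquad|I|\le d .
\end{equation}
For $d=0$, apply Lemma \ref{expansion} to $\mu_+-P_0[1]$.

Assume (\ref{Hd}) for some $d<d_0$. Write $N=N_d$ and $N'=N_{d+1}$, and let $|I|=d+1$. Put
$$
m=D^Iw_N+\sum_{j=1}^NP_j[D^Ic_j].
$$
Apply $D^I$ to the identity $\LL w_N+\LL P_0[1]+\sum_j\LL P_j[c_j]=0$. By the Leibniz rule, $\LL m$ is a sum of terms of two kinds. Those of the first kind are $T$ times a derivative of $E$ times a derivative of $\ol{w_N}$ of order at most $d$. Those of the second kind are derivatives of the errors $\LL P_j$, applied to derivatives of $c_j$ of order at most $d$ (with $c_0=1$). By (\ref{Pest}), (\ref{Hd}) and $|T|\le1$,
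$$
|\LL m|\le C\la k\ra^{3(d+1)+3d-N}=C\la k\ra^{-N'-2}.
$$
Lemma \ref{expansion}, applied at level $N'$, bounds $D^Ic_j$ for $j\le N'$ and gives
$$
\Big|D^Iw_N+\sum_{N'<j\le N}P_j[D^Ic_j]\Big|\le C\la k\ra^{-N'}.
$$
Now $w_{N'}=w_N+\sum_{N'<j\le N}P_j[c_j]$. The remaining terms in its derivatives of order at most $d+1$ contain at most $d$ derivatives of $w_N$ and $c_j$. They are bounded by $C\la k\ra^{3(d+1)-N'}$ because of (\ref{Pest}) and (\ref{Hd}). This completes the induction.

The theorem follows from (\ref{Hd}) with $d=0$ and $d=d_0$, together with Lemma \ref{parametrix}.
\end{proof}

\section{Measurable initial data}\label{sec:limit}

\noindent
None of the estimates above involves a norm of $\gamma_0$, so we can pass to the limit.

\begin{theorem}\label{existence}
Let $\gamma_0\in\GG$. For $\tau\ne0$ the problems (\ref{dbar}) are uniquely solvable, and the solutions are smooth in $(z,\tau)$. We have $\gamma_\tau>0$ and $\mu_\pm(\cdot,\tau,0)=\gamma_\tau^{\pm1/2}$. The function $u_+^\tau$ is $\gamma_\tau$-harmonic with stream function $-iu^\tau_-$, and $q_\tau$ is a classical solution of (\ref{NV}) for $\tau\ne0$. For $0<|\tau|\le1$ and a suitable choice of $\dzb^{-1}q_\tau$,
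\begin{equation}\label{final}
|\nabla\log\gamma_\tau|+|\dzb^{-1}q_\tau|\le\frac C{|\tau|},\qquad|\log\gamma_\tau|\le\frac C{|\tau|^{1/2}\la z\ra^{1/3}}.
\end{equation}
All derivatives of $\log\gamma_\tau$ and $v_\tau$ are bounded on compact subsets of $\{\tau\ne0\}$, uniformly in $\gamma_0\in\GG$.

If $\gamma_0^{(n)}\in\GG$ and $T^{(n)}\to T$ pointwise, then $\gamma^{(n)}_\tau\to\gamma_\tau$ and $v^{(n)}_\tau\to v_\tau$ in $C^\infty_{\rm loc}(\{\tau\ne0\})$.
\end{theorem}

\begin{proof}
For smooth data, the first paragraph of the statement follows from Lemma \ref{smoothdata} and Theorems \ref{bounds} and \ref{smoothing}, with $\dzb^{-1}q_\tau=4ia_1^+$. Compact sets that contain times $|\tau|>1$ are handled by scaling.

For general $\gamma_0$, choose smooth $\gamma_0^{(n)}\in\GG$ that converge to $\gamma_0$ almost everywhere with uniform upper and lower bounds. Then $T^{(n)}\to T$ by Lemma \ref{Tcont}. By Theorem \ref{smoothing}, the functions $\mu_\pm^{(n)}$ are locally bounded with all their $(z,\tau)$-derivatives. They are also locally equicontinuous in $k$, because $|\dkb\mu_\pm^{(n)}|\le|\mu_\pm^{(n)}|$.

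Along a subsequence, $\mu_\pm^{(n)}$ and $a_1^{\pm,(n)}$ therefore converge locally uniformly with all $(z,\tau)$-derivatives. The limits of $\mu_\pm^{(n)}$ solve the differential equations in (\ref{dbar}) by dominated convergence. They tend to $1$ at $k=\infty$ by the last bound in Theorem \ref{smoothing}. By Theorem \ref{bounds} they are the only solutions.

All the estimates pass to the limit. Since (\ref{final}) keeps $\gamma^{(n)}_\tau$ away from zero, so do the identities of Lemma \ref{smoothdata} at times $\tau\ne0$. In particular, the limit of $4ia_1^{+,(n)}$ is a bounded $\dzb$-primitive of $q_\tau$, and (\ref{NV}) holds. By Liouville's theorem, the limit of $v_\tau^{(n)}$ does not depend on the subsequence.

The uniform estimates now hold for all data in $\GG$. The same compactness argument therefore proves the last assertion for arbitrary $\gamma_0^{(n)}\in\GG$.
\end{proof}

\section{Scattering data at nonzero times}\label{sec:scat}

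\noindent
The bounds (\ref{final}) do not make the usual integral formula for the scattering transform convergent. We therefore define the transform of $\gamma_\tau$, as in Theorem \ref{AP}, by the $\dbar$ equation of its exponentially growing solutions. This requires these solutions to be unique, which is the absence of exceptional points.

\begin{theorem}\label{noexc}
Let $\gamma_0\in\GG$, $\tau\ne0$ and $k\ne0$. Then $\psi=e^{ikz}\mu_+(z,\tau,k)$ is the only solution of
$$
(-\Delta+q_\tau)\psi=0,\qquad\lim_{z\to\infty}e^{-ikz}\psi=1 .
$$
Consequently $\TT\gamma_\tau=\T_\tau$.
\end{theorem}

\begin{proof}
The function $\psi$ is a constant multiple of $\gamma_\tau^{1/2}u_+^\tau$, so it solves the equation. By (\ref{b2}), $\mu_\pm\to1$ and $\gamma_\tau\to1$ as $z\to\infty$.

The maps $f_c=\re(cu_+^\tau)+i\im(cu_-^\tau)$, $c\in\C$, have the form $u+iu^*$ and equal $e^{i\theta}(c+o(1))$ as $z\to\infty$. By the argument principle for quasiregular maps, a quasiregular map with this behaviour and $c\ne0$ has no zeros. Hence, for each $z_0$, the real-linear map $c\mapsto f_c(z_0)$ is bijective.

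Let $u$ be a real $\gamma_\tau$-harmonic function with $u=o(|e^{ikz}|)$. Since $\nabla\log\gamma_\tau$ is bounded, interior estimates give $\nabla u=o(|e^{ikz}|)$. Integrating from infinity along the direction in which $e^{ikz}$ decays fastest, we obtain a stream function $u^*=o(|e^{ikz}|)$.

Given $z_0$, choose $c$ so that $f_c-(u+iu^*)$ vanishes at $z_0$. The argument principle forces $c=0$, so $u(z_0)=0$. Apply this to the real and imaginary parts of $\gamma_\tau^{-1/2}(\psi-\psi')$, where $\psi'$ is another solution. This proves uniqueness, and the last claim is then equation (\ref{dbar}).
\end{proof}

\section{Attainment of the initial conductivity}\label{sec:initial}

\noindent
The functions $u_+^\tau$ and $u_+^0$ solve the same equation (\ref{keq}) in $k$, and both equal $1$ at $k=0$. We compare them by the degree argument of \cite[Section 8]{AP}, carried out on a circle whose radius is a small multiple of $|\tau|^{-1/2}$.

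\begin{lemma}\label{CGOconv}
For each $k_0\in\C$ we have $u^\tau_\pm(\cdot,k_0)\to u^0_\pm(\cdot,k_0)$ locally uniformly as $\tau\to0$.
\end{lemma}

\begin{proof}
It suffices to treat the plus sign and $k_0\ne0$. Let $z$ range over a fixed bounded set, and put
$$
h(\xi)=|\tau|^{1/2}\log\mu_+(z,\tau,|\tau|^{-1/2}\xi).
$$
By (\ref{b1}), these functions are uniformly bounded on $\C$. Moreover, $|\dbar_\xi h|=|T(|\tau|^{-1/2}\xi)|$. This is at most $1$, and it tends to zero in $L^2_{\rm loc}$ by (\ref{little}). Thus the family is locally equicontinuous, and every limit as $\tau\to0$ is a bounded entire function. It follows that $h(\xi)-h(0)\to0$ uniformly for $|\xi|\le1$ and uniformly in $z$.

Write $u_+^\tau=e^{\delta_\tau}$, where $\delta_\tau=i\theta+\log\mu_+(z,\tau,k)-\log\mu_+(z,\tau,0)$. Fix $0<\sigma<1$ and put $L=\sigma|\tau|^{-1/2}$. We have shown that
\begin{equation}\label{circle}
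|\delta_\tau(z,k)-ikz|\le(\sigma^2+o(1))L,\qquad|k|=L,\quad\tau\to0 .
\end{equation}

By (\ref{delta0}), the continuous map $\delta_0(\cdot,k_0)$ is a bounded perturbation of $z\mapsto ik_0z$, so it is onto. Choose $z'$ with $\delta_0(z',k_0)=\delta_\tau(z,k_0)$, and put $d(k)=\delta_\tau(z,k)-\delta_0(z',k)$. This function vanishes at $0$ and at $k_0$.

Both of its terms solve $\dkb\delta=Te^{\ol\delta-\delta}$, so $|\dkb d|\le2|d|$. By the similarity principle, on $|k|\le L$ the function $d$ is a holomorphic function times a continuous factor without zeros. On the circle $|k|=L$, (\ref{circle}) and (\ref{delta0}) give
$$
|d(k)-ik(z-z')|\le(\sigma^2+o(1))L .
$$
Suppose that $\tau$ is small and $|z-z'|>2\sigma^2$. Then $d$ has winding number one on this circle, and so it has only one zero inside. This is a contradiction.

Thus $\delta_\tau(z,k_0)=\delta_0(z',k_0)$ with $|z-z'|\le2\sigma^2$ for all small $\tau$. Since $\sigma$ is arbitrary, the continuity of $\delta_0$ finishes the proof.
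\end{proof}

Let $V$ be the real span of the real and imaginary parts of the functions $u^0_+(\cdot,k)$, $k\in\C$. The next lemma is a Runge property of $V$.

\begin{lemma}\label{runge}
Let $D$ be a disc. Every real $\gamma_0$-harmonic function in $H^1(D)$ is a limit in $L^2(D)$ of elements of $V$.
\end{lemma}

\begin{proof}
Let $h\in L^2(D)$ be real and orthogonal to $V$, and extend it by zero. Since $1\in V$, we have $\int h=0$. So there is a finite-energy solution of $-\nabla\cdot\gamma_0\nabla w=h$ in the plane that vanishes at infinity. For large $|z|$ we can write $w=\re\sum_{j\ge1}c_jz^{-j}$.

Denote by $[H]_j$ the coefficient of $z^j$ in a Laurent series $H$. Green's formula on a large circle gives
$$
0=\int h\,u^0_+(\cdot,k)=2\pi\sum_{j\ge1}j\Big(c_j[e^{ikz}A]_j+\ol{c_j[e^{ikz}B]_j}\Big).
$$
Suppose that $c_j$ is the first nonzero coefficient. The functions $A-1$ and $B$ contain only negative powers of $z$, and they are bounded for $|z|\ge2$ and $|k|\le1$. Hence the sum equals $jc_j(ik)^j/j!+O(|k|^{j+1})$, which is nonzero for small $k\ne0$. This contradiction shows that $w=0$ near infinity.

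Unique continuation holds for $\gamma_0$-harmonic functions, since locally they are real parts of quasiregular maps. So $w=0$ outside $\ol D$, and $w\in H^1_0(D)$. Therefore $\int hu=\int\gamma_0\nabla w\cdot\nabla u=0$ for every $\gamma_0$-harmonic $u\in H^1(D)$.
\end{proof}

\begin{theorem}\label{initial}
For $\gamma_0\in\GG$, we have $\gamma_\tau\to\gamma_0$ in the sense of homogenization as $\tau\to0$.
\end{theorem}

\begin{proof}
Given $U\in V$, form the same linear combination $U_\tau$ from the functions $u^\tau_+$. By Lemma \ref{CGOconv}, $U_\tau\to U$ locally uniformly. The stream functions also converge locally uniformly, because they are the corresponding combinations formed from $-iu_-^\tau$.

By Lemma \ref{runge} and interior estimates for $\gamma_0$ and $1/\gamma_0$, any real $\gamma_0$-harmonic function in a disc and its stream function are locally uniform limits of such pairs $(U,U^*)$, up to constants in $U^*$. The current $\gamma\nabla u$ is the rotated gradient of $u^*$. A diagonal argument therefore proves (b) of Definition \ref{def:hom}.

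For (a), let $h\in C(\partial D)$ be real, extend it continuously to the plane, and let $\epsilon>0$. Solve the Dirichlet problem for $\gamma_0$ with these boundary values on a slightly larger concentric disc. By uniform continuity up to the boundary, the solution is within $\epsilon/2$ of $h$ on $\partial D$ if the two discs are close enough. Lemma \ref{runge} then provides $U\in V$ with $|U-h|\le\epsilon$ on $\partial D$.

For small $\tau$ we have $|U_\tau-U|\le\epsilon$ on $\ol D$. By the maximum principle, the $\gamma_0$-harmonic extension of $h$ is within $\epsilon$ of $U$, and the $\gamma_\tau$-harmonic extension is within $2\epsilon$ of $U_\tau$. So the two extensions differ by at most $4\epsilon$.
\end{proof}

\section{Conclusion}\label{sec:concl}

\noindent
We can now state the main result in full.

\begin{cor}\label{main}
Let $\gamma_0:\R^2\to(0,\infty)$ be measurable, bounded above and away from zero, and equal to $1$ for $|z|>\rho$. For every $\tau\ne0$ the conductivity
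$$
\gamma_\tau=\QQ\big(e^{-i\tau(k^3+\ol k^3)}\,\TT\gamma_0\big)
$$
is well-defined, and it has the following properties.
\begin{itemize}
\item[(i)] It is positive and $C^\infty$ on $\R^2\times(\R\setminus\{0\})$. There $q_\tau=\gamma_\tau^{-1/2}\Delta\gamma_\tau^{1/2}$ is a classical solution of the Novikov-Veselov equation (\ref{NV}).
\item[(ii)] With an absolute constant $C$, for $0<|\tau|\le\rho^3$,
$$
|\nabla\log\gamma_\tau|+|\dzb^{-1}q_\tau|\le\frac{C\rho^2}{|\tau|},\qquad
|\log\gamma_\tau|\le\frac{C\rho^{3/2}}{|\tau|^{1/2}\la z/\rho\ra^{1/3}}.
$$
Later times are covered by increasing $\rho$. On a compact subset of $\{\tau\ne0\}$, each derivative of $\log\gamma_\tau$ and $v_\tau$ has a bound that depends only on $\rho$, the subset and the order.
\item[(iii)] As $\tau\to0$, we have $\gamma_\tau\to\gamma_0$ in the sense of homogenization.
\item[(iv)] If $\gamma_0^{(n)}\in\GG_\rho$ and $\Lambda_{\gamma_0^{(n)}}\to\Lambda_{\gamma_0}$ weakly, then $\gamma^{(n)}_\tau\to\gamma_\tau$ in $C^\infty_{\rm loc}(\{\tau\ne0\})$. No uniform ellipticity of the sequence is needed. In particular, $\gamma_0\mapsto\gamma_\tau$ is the unique continuous extension of the classical solution map from smooth data to $\GG_\rho$.
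\item[(v)] For $\tau\ne0$, the potential $q_\tau$ has no exceptional points $k\ne0$, and $\TT\gamma_\tau=e^{-i\tau(k^3+\ol k^3)}\TT\gamma_0$.
\end{itemize}
\end{cor}

\begin{proof}
Scale to $\rho=1$. Parts (i) and (ii) are Theorem \ref{existence}, and (iii) is Theorem \ref{initial}. Part (iv) follows from Lemma \ref{Tcont} and Theorem \ref{existence}. Part (v) is Theorem \ref{noexc}.
\end{proof}

The estimates also reach beyond the class $\GG_\rho$. By (ii), every sequence of data in $\GG_\rho$ has a subsequence whose evolutions converge for $\tau\ne0$ to a smooth solution of (\ref{NV}) with the same bounds. This includes sequences that approach perfectly conducting or perfectly insulating inclusions.

For finely mixed data the limit can be identified. Suppose that a uniformly elliptic sequence in $\GG$ is $H$-convergent to a matrix conductivity $\sigma$. Let $\Phi=z+O(1/z)$ be the isothermal coordinate of $\sigma$. It transforms $\sigma$ into the scalar conductivity $\widetilde\gamma_0=(\det\sigma)^{1/2}\circ\Phi^{-1}\in\GG_2$; see \cite{ALP}. The proof of Lemma \ref{Tcont} shows that $B^{(n)}\to e^{ik(\Phi-z)}\widetilde B\circ\Phi$ for large $|z|$, and hence $T^{(n)}\to\widetilde T$. By Theorem \ref{existence}, the evolutions converge to the solution with initial value $\widetilde\gamma_0$. Thus the flow selects the isotropic representative of the homogenized medium.

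Three limitations should be noted. We do not prove that $\gamma_\tau\to\gamma_0$ in measure or in any $L^p$ space. Uniqueness is proved among limits of smooth solutions, and not among all solutions with the given initial trace. Finally, we use the compact support of $\gamma_0-1$, which \cite{NPT} does not need.

\appendix

\section{Relation to earlier work}

\subsection{Sources of the methods}

Theorem \ref{AP}, the Schwarz lemma bound $|T|\le1$ and the degree argument adapted in Lemma \ref{CGOconv} are due to Astala and P\"aiv\"arinta \cite{AP}. For uniformly elliptic monotone approximations, Lemma \ref{Tcont} was proved by Lytle, Perry and Siltanen \cite{LPS}. Lemma \ref{runge} follows the classical duality proof of the Runge property. Appendix \ref{app:smooth} uses the standard $\dbar$ dressing method, with the symmetry argument of Grinevich and Manakov \cite{GM} that was brought to zero energy in \cite{MP}.

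Instantaneous smoothing of rough data through inverse scattering is known for the Korteweg-de Vries equation; see \cite{Kap,GR}. The new ingredient here is the use of the time-zero solutions at the moving point $\zeta=z+3k^2\tau$, in Lemmas \ref{normalform} and \ref{parametrix}.

\subsection{Conventions}

In \cite{LMSS} the multiplier in (\ref{diagram}) is written with the opposite sign in the exponent. The computation below shows that our sign is the one that matches (\ref{NV}). The other sign only reverses time, and we treat both directions. Our subscripts $\pm$ refer to $\gamma_0^{\pm1}$, and they are unrelated to the superscripts $\pm$ of \cite{LMSS}.

\section{Proof of Lemma \ref{smoothdata}}\label{app:smooth}

We use three known facts about smooth $\gamma_0\in\GG$. The function $T$ is in the Schwartz class \cite{LMS}. At $\tau=0$, problem (\ref{dbar}) is solved by $\gamma_0^{\pm1/2}e^{-ikz}u^0_\pm$ \cite{N}. Finally, $\T_0(-k)=\ol{\T_0(k)}$ \cite{GM,MP}, that is,
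\begin{equation}\label{sym}
\ol k\,T(-k)=-k\,\ol{T(k)}.
\end{equation}

Apply Lemma \ref{similarity} with $\nu=0$ and $F=|T|$. It shows that a bounded solution of $\LL m=0$ is identically zero if it vanishes at one point or at infinity. The operator $m\mapsto\CC(TE\ol m)$ is compact on the continuous functions vanishing at infinity, and it depends smoothly on $(z,\tau)$. So the Fredholm alternative gives unique solutions of (\ref{dbar}), smooth in $(z,\tau)$ and without zeros.

Differentiating (\ref{dbar}) and using Lemma \ref{similarity} again, we see that every $D^I\mu_\pm$ is bounded in $(z,\tau,k)$, with bounds depending on $\gamma_0$. The expansions follow from $\mu_\pm=1\pm\CC(TE\ol{\mu_\pm})$, and their coefficients are bounded with all derivatives.

Put $\psi_\pm=e^{i\theta}\mu_\pm$. Both $\psi_+$ and $i\psi_-$ solve
\begin{equation}\label{psieq}
\dkb\psi=T\ol\psi .
\end{equation}
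Any differential operator in $(x,y,\tau)$ with real coefficients independent of $k$ preserves this equation.

{\em Proof of (a).} Let $\psi_1,\psi_2$ solve (\ref{psieq}), with $e^{-i\theta}\psi_j\to c_j$ as $k\to\infty$. By (\ref{sym}), the function $\omega(k)=\psi_2(-k)/k$ satisfies $\dkb\omega=\ol T\ol\omega$ for $k\ne0$. So $\dkb(\psi_1\omega)$ is real for $k\ne0$. Since $\theta$ is odd in $k$, Stokes' theorem gives
$$
\im\big(\psi_1(0)\psi_2(0)\big)=\im(c_1c_2).
$$
Taking $\psi_1=\psi_2$ shows that $\psi_\pm(0)^2$ is real. These functions of $(z,\tau)$ are continuous and have no zeros, and $\psi_\pm(0)>0$ at $\tau=0$. Hence $\psi_\pm(0)>0$ everywhere. Taking $\psi_1=\psi_+$ and $\psi_2=i\psi_-$ gives $\psi_+(0)\psi_-(0)=1$.

{\em Proof of (b).} The functions
$$
\gamma_\tau\partial_xu_+^\tau+\partial_y(iu_-^\tau),\qquad\gamma_\tau\partial_yu_+^\tau-\partial_x(iu_-^\tau)
$$
solve (\ref{psieq}). They vanish at $k=0$, where $u^\tau_\pm=1$. They are $O(|e^{i\theta}|)$, because their terms of order $k$ cancel. Hence they are zero, which is (b).

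{\em Proof of (c).} Part (b) gives $\dz u_-^\tau=\gamma_\tau\dz u_+^\tau$. The terms of order $k^0$ in this identity yield $\dz\log\gamma_\tau=i(a_1^+-a_1^-)$.

Part (b) also gives $\Delta\psi_+=q_\tau\psi_+$. Write $a_j=a_j^+$. The terms of order $k^0$ and $k^{-1}$ yield
$$
q_\tau=4i\dzb a_1,\qquad\dzb H=0,\quad\text{where }H=a_2-i\dz a_1-\tfrac12a_1^2 .
$$
Since $H$ is bounded, $\dz H=0$. Put $v=4i\dz a_1$, so that $\dzb v=\dz q_\tau$, and consider the real operator
$$
\mathcal A=-\dz^3-\dzb^3+\tfrac34(v\dz+\ol v\dzb).
$$
Inserting the expansion of $\mu_+$ gives
$$
e^{-i\theta}(\partial_\tau-\mathcal A)\psi_+=-3\dz H+O(1/|k|)=O(1/|k|).
$$
Therefore $\partial_\tau\psi_+=\mathcal A\psi_+$.

Now take $k=0$ and $\psi=\gamma_\tau^{1/2}$. Differentiating $\Delta\psi=q_\tau\psi$ in $\tau$ gives $(\partial_\tau q_\tau)\psi=(\Delta-q_\tau)\mathcal A\psi$. A direct computation using $\Delta\psi=q_\tau\psi$ and $\dzb v=\dz q_\tau$ shows that
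$$
(\Delta-q_\tau)\big(-\dz^3\psi+\tfrac34v\dz\psi\big)=\big(-\dz^3q_\tau+\tfrac34\dz(q_\tau v)\big)\psi .
$$
Adding the complex conjugate and dividing by $\psi$ gives (\ref{NV}). \qed

\end{document}
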